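# Recurrence coefficients for weighted measures on real Julia sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical evidence has led to the conjecture that orthogonal polynomials for self-similar singular measures have asymptotically almost periodic recurrence coefficients. We prove this for the iterated function system formed by the inverse branches of any expanding polynomial with a real Julia set, with arbitrary probabilities and, more generally, with arbitrary real analytic weights. The coefficients are asymptotically limit periodic, with periods which are powers of the degree. The proof uses the correspondence of Durán and Van Assche between scalar and matrix orthogonality. As an application we show that the Jacobi matrix of the Hausdorff measure on such a Julia set is limit periodic.

## 1. Introduction

The orthonormal polynomials for a measure $\mu$ with infinite compact support on the real line satisfy
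$$xp_n(x)=a_{n+1}p_{n+1}(x)+b_np_n(x)+a_np_{n-1}(x),\qquad a_{n+1}>0,\quad b_n\in\mathbb R. \tag{1.1}$$
When $\mu$ has a sufficiently regular density on finitely many intervals, it follows from Widom's work [15] that $a_n$ and $b_n$ are asymptotically almost periodic. Much less is known on Cantor sets of Lebesgue measure zero. The basic examples there are the invariant measures of iterated function systems,
$$\mu=\sum_{w=1}^d p_w\,\mu\circ x_w^{-1},\qquad p_w>0,\quad \sum_w p_w=1. \tag{1.2}$$
Mantica [11] conjectured, from computations with affine maps $x_w$, that their Jacobi matrices are almost periodic. Krüger and Simon [9] stated an asymptotic version for the Cantor measure.

The known positive results concern the inverse branches $x_w$ of a polynomial $T$ with a real Julia set, with equal probabilities $p_w=1/d$. Limit periodicity was found for quadratic $T$ by Bellissard, Bessis and Moussa [2], for scaled Chebyshev polynomials by Barnsley, Geronimo and Harrington [1], and for sufficiently hyperbolic $T$ by Peherstorfer, Volberg and Yuditskii [12]; see also [3]. These proofs rest on the identity $p_{dn}=p_n\circ T$, which fails for unequal probabilities. Other weights were considered in [4], and by Volberg and Yuditskii [14], who study finite Jacobi matrices generated by Ruelle operators of sufficiently hyperbolic polynomials.

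In this paper we settle the question for every expanding polynomial with a real Julia set and every real analytic weight. No assumption is made on the size of the expansion or on the oscillation of the weight. Affine systems, such as that of the Cantor measure, are not covered, and we obtain no rate of convergence.

The identity $p_{dn}=p_n\circ T$ will be replaced by an idea of Durán and Van Assche [7]. They expand polynomials in the basis $x^jh(x)^m$, $0\le j<\deg h$, which turns a scalar measure into a matrix of measures in the variable $h(x)$. For $h=T$ and the measure (1.2), this matrix of measures is $W\,d\mu$, with the same $\mu$ and an analytic positive definite matrix $W$. The Jacobi matrix of $\mu$ is therefore a fixed point of a Gram–Schmidt process which multiplies indices by $d$.

In Section 2 we state the theorem and define this process. In Section 3 we express its derivative as a contour integral of a $2\times2$ kernel. In Section 4 we show that these kernels decay under iteration; the main point is that otherwise a nonzero analytic function would vanish in every gap of the Julia set. The theorem is proved in Section 5, and Section 6 contains examples.

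Some of our tools have analogues in earlier work. Two-sided Jacobi matrices are renormalized in [12] for equal weights. A matrix version of the Ruelle operator was introduced by Eichinger, Lukić and Yuditskii [8] to study point spectrum for quadratic $T$. Lemma 4 is an inequality of the type used by Lasota and Yorke [10].

## 2. Julia sets and matrix weights

Let $T$ be a real polynomial of degree $d\ge2$ whose Julia set $E$ is real and contains no critical point, and let $I$ be the convex hull of $E$. We use the following standard facts [6], [12]. The critical values lie outside $I$, and $T$ has $d$ inverse branches $x_1,\dots,x_d$, analytic near $I$, which map $I$ onto disjoint subintervals. For a word $w=w_1\cdots w_k$ put $x_w=x_{w_1}\circ\cdots\circ x_{w_k}$ and $I_w=x_w(I)$. As $k\to\infty$ the lengths of the $I_w$ tend to zero uniformly, and their union decreases to $E$, which has Lebesgue measure zero.

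A *potential* is a real function $\varphi$ which is analytic near each of $I_1,\dots,I_d$. Put
$$L_\varphi f(y)=\sum_{w=1}^d e^{\varphi(x_w(y))}f(x_w(y)).$$
By the Ruelle–Perron–Frobenius theorem [5], [13] there are a number $P(\varphi)$, a probability measure $\mu_\varphi$ with support $E$, and a continuous function $\chi>0$ on $I$ such that, for continuous $f$,
$$L_\varphi^*\mu_\varphi=e^{P(\varphi)}\mu_\varphi,\qquad e^{-kP(\varphi)}L_\varphi^kf\to\chi\int f\,d\mu_\varphi\quad\text{uniformly on } I. \tag{2.1}$$
Let $\mathbb Z_d=\varprojlim\mathbb Z/d^k\mathbb Z$. The continuous functions on $\mathbb Z_d$, restricted to $\mathbb Z$, are the uniform limits of sequences with periods $d^k$.

**Theorem.** *Let $T$ be as above, let $\varphi$ be any potential, and let $f$ be positive and continuous on $E$. Then there are continuous functions $\alpha,\beta:\mathbb Z_d\to\mathbb R$ such that the recurrence coefficients of $f\,d\mu_\varphi$ satisfy*
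$$\lim_{n\to\infty}\big(|a_n-\alpha(n)|+|b_n-\beta(n)|\big)=0 .$$

Replacing $(T,\varphi)$ by $(T\circ T,\varphi+\varphi\circ T)$ changes neither $\mu_\varphi$ nor $\mathbb Z_d$. After an affine change of variable we may thus assume that $T$ is monic, $d\ge4$ and $I=[-\xi,\xi]$.

Let $\Omega_\tau$ be the open ellipse, containing $I$, where the Green function of $\mathbb C\setminus I$ is less than $\tau$. Fix $\tau$ so small that $x_w$ and $s_w=\exp(\frac12\varphi\circ x_w)$ are analytic in $\Omega_{3\tau}$. Since $T^{-1}(I)\subset I$, comparison of Green functions gives $x_w(\Omega_\sigma)\subset\Omega_{\sigma/d}$ for $\sigma\le 3\tau$. We write $\Omega=\Omega_\tau$ and $\Omega'=\Omega_{\tau/2}$.

Let $\mathcal J$ be the set of two-sided Jacobi matrices
$$J\delta_n=a_{n+1}\delta_{n+1}+b_n\delta_n+a_n\delta_{n-1}$$
on $\ell^2=\ell^2(\mathbb Z)$ with $a_n\ge0$ and $\|J\|\le\xi$. It is convex, and compact for entrywise convergence, which agrees with strong convergence. The matrix $SJ$ has coefficients $a_{n+1},b_{n+1}$. Inner products are extended bilinearly to complex vectors.

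Define the $d\times d$ matrices
$$G(y)=\big(s_w(y)x_w(y)^j\big)_{1\le w\le d,\ 0\le j<d},\qquad W=G^{\mathsf T}G .$$
They are invertible in $\Omega_{3\tau}$ by Vandermonde's formula. If $\nu$ is a measure on $I$, then $W\,d\nu$ is the matrix of measures which [7] attaches to $L_\varphi^*\nu$ and $h=T$. For $J\in\mathcal J$ consider in $(\ell^2)^d$ the operator and the vectors
$$X=\bigoplus_w x_w(J),\qquad g_{ds+j}=\big(s_w(J)x_w(J)^j\delta_s\big)_w\quad(s\in\mathbb Z,\ 0\le j<d).$$
The vector $g_{ds+j}$ plays the role of $x^jp_s(T(x))$, and these vectors form a Riesz basis. Let $\mathcal N_n$ be the closed span of the $g_m$ with $m\le n$, and put $h_n=\operatorname{dist}(g_n,\mathcal N_{n-1})^2$. Let $e_n$ be the unit vector in $\mathcal N_n\ominus\mathcal N_{n-1}$ with $\langle e_n,g_n\rangle>0$. The $e_n$ form an orthonormal basis.

We have $Xg_n=g_{n+1}$ unless $d\mid n+1$. Since $T(x_w(y))=y$, we also have $Xg_{ds-1}\in a_sg_{ds}+\mathcal N_{ds-1}$. Hence the matrix of $X$ in the basis $(e_n)$ is a Jacobi matrix $\mathcal RJ\in\mathcal J$, and
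$$a_n(\mathcal RJ)^2=\frac{h_n}{h_{n-1}}\quad(d\nmid n),\qquad a_{ds}(\mathcal RJ)^2=a_s(J)^2\,\frac{h_{ds}}{h_{ds-1}}. \tag{2.2}$$

For $u=(u_0,\dots,u_{d-1})\in(\ell^2)^d$ we say that the entry $u_j(s)$ has *site* $s$ and *index* $ds+j$. Then $h_n$ is the minimum of $\langle W(J)u,u\rangle$ over those $u$ which equal $1$ at index $n$ and vanish at larger indices. For the minimizer,
$$e_n=h_n^{-1/2}G(J)u,\qquad W(J)u\ \text{ equals $h_n$ at index $n$ and vanishes at smaller indices.} \tag{2.3}$$
We need three properties of $\mathcal R$.

**(a)** The minimizer is obtained by inverting a compression of $W(J)$, and $W$ is positive definite on $I$. So $h_n$, $e_n$ and $\mathcal RJ$ are continuous in $J$, and $h_n$ is bounded above and below. By (2.2) there is a constant $0<c\le\min(1/2,\xi/2)$ with
$$a_n(\mathcal RJ)\ge c\quad(d\nmid n),\qquad a_{ds}(\mathcal RJ)\ge c\,a_s(J). \tag{2.4}$$
Clearly $\mathcal RS=S^d\mathcal R$.

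**(b)** The construction for the iterate $T^k$ and the potential $\sum_{i<k}\varphi\circ T^i$ gives $\mathcal R^kJ$, with the same basis as $k$ successive steps. Indeed, the passage from $(g_n)$ to $(e_n)$ is triangular with positive diagonal, and $x^jT(x)^i$ is monic of degree $di+j$. So both procedures give the same subspaces $\mathcal N_n$.

**(c)** Put $\varphi^*=-\varphi-2\log|T'|$ and $g^*=\big((s_w\,T'\circ x_w)^{-1}(J)\delta_{-1}\big)_w$. Lagrange's identity $\sum_wx_w^j/T'(x_w)=\delta_{j,d-1}$, $0\le j<d$, gives $\langle g^*,g_m\rangle=\delta_{m,-1}$. Therefore
$$h_0\le\|g_0\|^2=\langle(L_\varphi1)(J)\delta_0,\delta_0\rangle,\qquad h_{-1}^{-1}\le\|g^*\|^2=\langle(L_{\varphi^*}1)(J)\delta_{-1},\delta_{-1}\rangle. \tag{2.5}$$
If $a_0(J)=0$, then $\mathcal N_{-1}$ consists of all vectors supported on negative sites. Then $e_0$ and $e_{-1}$ are multiples of $g_0$ and $g^*$, and equality holds in (2.5). In this case $a_0(\mathcal RJ)=0$, and $\mathcal R$ acts on the spectral measures of $\delta_0$ and $\delta_{-1}$ by $L_\varphi^*$ and $L_{\varphi^*}^*$, followed by normalization.

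Let $\hat J$ be the matrix with $a_0=0$ for which these two measures are $\mu_\varphi$ and $\mu_{\varphi^*}$. By (c), $\mathcal R\hat J=\hat J$. The right half of $\hat J$ is the Jacobi matrix of $\mu_\varphi$.

## 3. Variation of the recurrence coefficients

For $J\in\mathcal J$ write $a=a_0$ and $R(z)=(z-J)^{-1}$. Let $R_+$ and $R_-$ be the resolvents of the compressions of $J$ to the sites $\ge0$ and $\le-1$. Put $m_+=\langle R_+\delta_0,\delta_0\rangle$ and $m_-=\langle R_-\delta_{-1},\delta_{-1}\rangle$. Direct computation gives
$$R_+\delta_0=R(\delta_0-am_+\delta_{-1}),\qquad R_-\delta_{-1}=R(\delta_{-1}-am_-\delta_0). \tag{3.1}$$
The block of $R$ at the sites $-1,0$ is
$$M(z)=\int\frac{d\Sigma(y)}{z-y}=\begin{pmatrix}1/m_-&-a\\-a&1/m_+\end{pmatrix}^{-1},\qquad z\notin I, \tag{3.2}$$
where $\Sigma$ is the $2\times2$ spectral measure. On $\partial\Omega'$ the functions $M$, $m_\pm$ and $1/m_\pm$ are bounded uniformly in $J$.

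For a column $\ell=(\ell_1,\ell_2)^{\mathsf T}$ of functions analytic in $\Omega$ put
$$\iota_J\ell=\ell_1(J)\delta_{-1}+\ell_2(J)\delta_0 .$$
The cross spectral measure of $\iota_J\ell$ and $\iota_J\ell'$ is $\ell^{\mathsf T}d\Sigma\,\ell'$. Its Cauchy transform differs from $\ell^{\mathsf T}M\ell'$ by a function analytic in $\Omega$.

**Lemma 1.** *Suppose $a_p>0$ for all $p\ne0$, and let $u=\iota_J\ell$.*

*(i) If $u$ vanishes at the sites $>0$, then $(Ru)(0)=(M\ell)_2$. If $u$ vanishes at the sites $<-1$, then $(Ru)(-1)=(M\ell)_1$.*

*(ii) If $\ell\not\equiv0$, then the spectral measure of $u$ has infinite support. In particular $u\ne0$.*

*Proof.* The functions $q_1=(Ru)(-1)-(M\ell)_1$ and $q_2=(Ru)(0)-(M\ell)_2$ are analytic in $\Omega$. If $u$ vanishes at positive sites, then (3.1) gives
$$(Ru)(0)-am_+(Ru)(-1)=m_+u(0). \tag{3.3}$$
By (3.2) we also have $(M\ell)_2-am_+(M\ell)_1=m_+\ell_2$. Hence $q_2=m_+\,(u(0)-\ell_2+aq_1)$. The measure of $m_+$ has infinite support, so $m_+$ is not meromorphic in $\Omega$, and this forces $q_2=0$. The second half of (i) is symmetric.

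If $u=0$, then (i) gives $M\ell=0$, so $\ell=0$. If the spectral measure of $u$ has finite support, then $\iota_J(q\ell)=0$ for a nonzero polynomial $q$, and again $\ell=0$. ∎

**Lemma 2.** *For $-d\le n<d$ we have $e_n=(\iota_J\ell_{n,w})_w$, where the $\ell_{n,w}$ are analytic in $\Omega$ and real on the real axis. In the supremum norm on $\Omega$ they are bounded and continuous functions of $J\in\mathcal J$.*

*Proof.* Let $u$ be the minimizer in (2.3), and let $\Pi$ be the projection onto the negative sites. The vector $u$ vanishes at the sites $>0$, and $W(J)u$ vanishes at the sites $<-1$. Hence
$$u=u(0)\delta_0+W(J)^{-1}\Big([W(J),\Pi]u+(W(J)u)(-1)\,\delta_{-1}\Big).$$
Here
$$[W(J),\Pi]=\frac1{2\pi i}\oint_{\partial\Omega_{2\tau}}W(z)\,R(z)[J,\Pi]R(z)\,dz,$$
and the range of $[J,\Pi]$ lies in the span of $\delta_{-1}$ and $\delta_0$. The functions $y\mapsto(z-y)^{-1}$, $W^{-1}$ and $G$ are bounded in $\Omega$. So this formula and (2.3) give the required representation. ∎

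The next lemma concerns the construction for $T^k$, of degree $D=d^k$, with any potential for which the $s_w$ are analytic and without zeros in $\Omega$. Put $\hat h_n=a^2h_n$ for $0\le n<D$ and $\hat h_n=h_n$ for $-D\le n<0$.

**Lemma 3.** *Let $J(t)$ be a line segment in $\mathcal J$, and consider a value of $t$ at which all $a_p$ are positive. Suppose $-D\le n<D$ and $e_n=(\iota_J\ell_w)_w$ with $\ell_w$ analytic in $\Omega$. Then*
$$\frac d{dt}\log\hat h_n=\frac1{2\pi i}\oint_{\partial\Omega'}\sum_w\ell_w^{\mathsf T}\,\Xi\,\ell_w\,dz,\qquad \Xi=M\begin{pmatrix}-\dfrac{\dot m_-}{m_-^2}&0\\0&\dfrac{\dot m_+}{m_+^2}+\dfrac{2\dot a}{a\,m_+}\end{pmatrix}M .$$

*Proof.* With $u$ as in (2.3) we have
$$\dot h_n=\Big\langle\frac{dW(J)}{dt}u,u\Big\rangle=\frac1{2\pi i}\oint\sum_{i,j}W_{ij}(z)\,\langle\dot JRu_i,Ru_j\rangle\,dz .$$
This is linear in $\dot J$, so we may treat the right half, the entry $a$ and the left half of $\dot J$ separately. Since $u=h_n^{1/2}G(J)^{-1}e_n$, Lemma 1(i) gives
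$$\sum_{i,j}W_{ij}\,(Ru_i)(0)\,(Ru_j)(0)=h_n\sum_w(M\ell_w)_2^2. \tag{3.4}$$

*The right half.* On the sites $\ge0$ we have $Ru_j=(Ru_j)(0)\,R_+\delta_0/m_+$. Also $\dot m_+=\langle\dot JR_+\delta_0,R_+\delta_0\rangle$. So the integrand is (3.4) times $\dot m_+/m_+^2$.

*The entry $a$.* By (3.3), the integrand is (3.4) times $2\dot a/(am_+)$, minus $(2\dot a/a)\sum W_{ij}u_i(0)(Ru_j)(0)$. The integral of this last sum is $\sum_iu_i(0)(W(J)u)_i(0)$. By (2.3) it equals $h_n$ if $n\ge0$ and $0$ if $n<0$. This accounts for the factor $a^2$ in $\hat h_n$.

*The left half.* Put $v=W(J)u$, which vanishes at the sites $<-1$. Then
$$\dot h_n=-\Big\langle\frac{dW(J)^{-1}}{dt}v,v\Big\rangle .$$
We have $v=h_n^{1/2}G(J)^{\mathsf T}e_n$. So the argument for the right half, applied to $W^{-1}$ and $v$, gives the integrand $-h_n\sum_w(M\ell_w)_1^2\,\dot m_-/m_-^2$. ∎

## 4. Contraction along orbits

We expand $\kappa\in\mathbb Z_d$ as $\sum_{j\ge0}r_jd^j$ with digits $r_j\in\{-1,0,\dots,d-2\}$. With these digits, the ordinary integers are exactly the elements whose digits are eventually zero. Let $v(\kappa)\le\infty$ be the number of initial zero digits, and put
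$$\mathcal X=\{(J,\kappa)\in\mathcal J\times\mathbb Z_d:\ a_p(J)\ge c^{1+v(\kappa+p)}\ \text{for all }p\in\mathbb Z\}.$$
This set is compact. If $(J,\kappa)\in\mathcal X$, then $a_p$ can vanish only for $p=-\kappa$. By (2.4), $\mathcal X$ is invariant under the maps $(J,\kappa)\mapsto(S^r\mathcal RJ,\,r+d\kappa)$, and $(S^s\hat J,s)\in\mathcal X$ for all $s\in\mathbb Z$.

An *orbit* is a finite or infinite sequence $(J_j,\kappa_j)\in\mathcal X$, $j=0,1,\dots$, with
$$J_j=S^{r_j}\mathcal RJ_{j+1},\qquad\kappa_j=r_j+d\kappa_{j+1},$$
where the $r_j$ are digits. For one step of an orbit, the map $\delta_p\mapsto e_{p+r_j}$ is a unitary operator $(U_w)_w:\ell^2\to(\ell^2)^d$. By Lemma 2,
$$U_wJ_j=x_w(J_{j+1})U_w,\qquad U_w\iota_{J_j}\ell=\iota_{J_{j+1}}\big(A_w\cdot\ell\circ x_w\big), \tag{4.1}$$
where $A_w$ has the columns $\ell_{r_j-1,w}$ and $\ell_{r_j,w}$. Composing several steps defines $U_w$ for words $w$. Then $U_w^*U_w$ is the spectral projection for the interval $I_w$.

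A *kernel* is a bounded analytic $2\times2$ matrix function $K$ on $\Omega\times\Omega$, real at real points, with $K(y,y')^{\mathsf T}=K(y',y)$. Let $\|K\|$ and $\|K\|'$ be its supremum norms on $\Omega\times\Omega$ and $\Omega'\times\Omega'$. With $B=(\delta_{-1},\delta_0):\mathbb C^2\to\ell^2$ put
$$\rho_J(K)=\frac1{(2\pi i)^2}\oint\!\!\oint R(z)B\,K(z,z')\,B^{\mathsf T}R(z')\,dz\,dz' ,$$
where both contours are $\partial\Omega'$. For $K=\ell(y)\ell(y')^{\mathsf T}$ this is the rank one operator $\iota_J\ell\otimes\iota_J\ell$. In general $\rho_J(K)$ is self-adjoint and of trace class, and its range lies in the range of $\iota_J$. It is continuous in the trace norm $\|\cdot\|_1$ as a function of $J$ and $K$, for locally uniform convergence of $K$. If $a_p>0$ for all $p\ne0$, then $\rho_J(K)=0$ implies $K=0$, by Lemma 1(ii) applied in each variable.

Given an orbit and a kernel $K_0$, define
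$$K_{j+1}(y,y')=\sum_{w=1}^dA_w(y)\,K_j(x_w(y),x_w(y'))\,A_w(y')^{\mathsf T},\qquad\rho_j=\rho_{J_j}(K_j).$$
By (4.1), $\rho_{j+1}=\sum_wU_w\rho_jU_w^*$. This operation preserves positivity and the trace. Together with $x_w(\Omega)\subset\Omega'$, this gives a constant $C_1\ge1$ with
$$\|\rho_{j+1}\|_1\le\|\rho_j\|_1,\qquad\|K_{j+1}\|\le C_1\|K_j\|'. \tag{4.2}$$

**Lemma 4.** *There is a constant $C$ such that, for every orbit and every $K_0$,*
$$\|K_j\|\le C\left(\tfrac34\right)^j\|K_0\|+C\sum_{i<j}\left(\tfrac34\right)^{j-i}\|\rho_i\|_1 .$$
*In particular, $\|K_j\|\le C'\|K_0\|$ for all $j$.*

*Proof.* Fix an integer $\Lambda$ with $(2C_1)^{1/\Lambda}\le3/2$. Let $Z_m$ be the set of $\kappa$ for which there is no $l\in[1,m]$ such that digit number $l-1$ is nonzero and the next $\Lambda l$ digits are zero. The sets $Z_m$ are compact and decreasing, and their intersection contains no nonzero integer.

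We claim that there are $m$ and $C_2$ such that
$$C_1\|K\|'\le\tfrac12\|K\|+C_2\|\rho_J(K)\|_1\qquad\text{for }(J,\kappa)\in\mathcal X,\ \kappa\in Z_m. \tag{4.3}$$
Otherwise take counterexamples with $m=C_2\to\infty$ and $\|K\|=1$. Compactness and Montel's theorem give a limit with $K\ne0$, $\rho_J(K)=0$ and $\kappa\in\bigcap Z_m$. Then $a_p>0$ for all $p\ne0$, which contradicts the injectivity of $\rho_J$.

Call $j$ irregular if $\kappa_j\notin Z_m$. Such a $j$ precedes, by some $l\le m$, the start of a maximal run of zero digits of length at least $\Lambda l$. A run of length $N$ therefore accounts for at most $\min(m,N/\Lambda)$ irregular values of $j$. It follows that $n$ consecutive values of $j$ include at most $n/\Lambda+2m$ irregular ones.

By (4.2) and (4.3),
$$\|K_{j+1}\|\le\theta_j\|K_j\|+C_2\|\rho_j\|_1,$$
where $\theta_j=C_1$ for irregular $j$ and $\theta_j=1/2$ otherwise. A product of $n$ consecutive $\theta_j$ is at most $(2C_1)^{2m}(3/4)^n$, and the lemma follows. ∎

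The following lemma is the central step of the proof.

**Lemma 5.** *Consider an infinite orbit with $a_0(J_0)>0$. If $\rho_0\ne0$ and $\operatorname{tr}\rho_0=0$, then $\|\rho_j\|_1<\|\rho_0\|_1$ for some $j$.*

*Proof.* Suppose that $\|\rho_j\|_1$ is constant. Then the images in level $j$ of the positive and negative parts of $\rho_0$ have orthogonal ranges. Choose real eigenvectors $e^\pm=\iota_{J_0}\ell_0^\pm$ of $\rho_0$ for a positive and a negative eigenvalue. We obtain $U_we^+\perp U_{w'}e^-$ for all words $w,w'$ of equal length.

Fix such words, of length $j$, and extend both by a common word $w''$. This shows that the cross spectral measure of $U_we^+$ and $U_{w'}e^-$ for $J_j$ gives mass zero to every $I_{w''}$. The spectrum of $J_j$ lies in $E$, because the orbit is infinite. Hence
$$\text{the cross spectral measure of }U_we^+\text{ and }U_{w'}e^-\text{ vanishes.} \tag{4.4}$$

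Suppose first that $a_p(J_0)=0$ for some $p$, necessarily nonzero. Then the sites $-1$ and $0$ lie in a half-line on which $J_0$ has no further zero off the diagonal. If $\delta$ is the end vector of this half-line, then $e^\pm=\psi^\pm(J_0)\delta$ with $\psi^\pm\not\equiv0$ analytic in $\Omega$. By (4.4) with $j=0$, the product $\psi^+\psi^-$ vanishes on the support of the spectral measure of $\delta$. This is impossible, since that support is infinite. So all $a_p(J_0)$ are positive, and by (2.2) the same holds for every $J_j$.

*A product which is analytic.* For each $j$ let $M_j$ and $\Sigma_j$ belong to $J_j$. With $a=a_0(J_j)$ put
$$Q_j=M_j+\frac1{2a}\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$
By (3.2), $\det M_j=(M_j)_{12}/a$, so that $\det Q_j=-1/(4a^2)$. Write $U_we^\pm=\iota_{J_j}\ell_w^\pm$ for words of length $j$. Let $\ell_j^+$ be a nonzero one among the $\ell_w^+$, and $\ell_j^-$ a nonzero one among the $\ell_w^-$. Define on $\Omega\setminus E$
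$$F_j^\pm=(\ell_j^\pm)^{\mathsf T}Q_j\,\ell_j^\pm .$$
Up to a function analytic in $\Omega$, this is the Cauchy transform of a positive measure $\nu_j^\pm$ on $E$. By Lemma 1 this measure has infinite support.

By (4.4), $\gamma_j=(\ell_j^+)^{\mathsf T}Q_j\ell_j^-$ is analytic in $\Omega$. Taking determinants, we find that
$$\Theta_j:=F_j^+F_j^-=\gamma_j^2-\frac{\det(\ell_j^+,\ell_j^-)^2}{4a^2}\quad\text{is analytic in }\Omega. \tag{4.5}$$
Moreover $\Theta_j\not\equiv0$, since $\Omega\setminus E$ is connected and neither factor vanishes identically.

We note that $F_j^\pm$ satisfies no nontrivial equation of degree at most two with coefficients meromorphic in $\Omega$. Otherwise it would be locally bounded away from a discrete set. The measure $\nu_j^\pm$ would be absolutely continuous off that set, and since $E$ is a null set its support would be finite.

*Comparison of two levels.* Let $w$ have length $j$. By (4.4), both $\ell_w^+$ and $\ell_j^+$ annihilate the vector measure $d\Sigma_j\,\ell_j^-$. Hence $\det(\ell_w^+,\ell_j^+)$ vanishes on the support of $\nu_j^-$, and so identically. The same holds with the signs exchanged. Thus $\ell_w^\pm=c_w^\pm\ell_j^\pm$, with $c_w^\pm$ meromorphic in $\Omega$ and real on the real axis.

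The part of $\nu_0^\pm$ on $I_w$ is the image under $x_w$ of the spectral measure of $U_we^\pm$. The set $x_w(\Omega)$ meets no other interval of the same generation, and
$$\frac{x_w'(y)}{x_w(y)-x_w(t)}-\frac1{y-t}$$
is analytic in $\Omega\times\Omega$. Therefore
$$x_w'\cdot F_0^\pm\circ x_w=(c_w^\pm)^2F_j^\pm+q^\pm \tag{4.6}$$
with $q^\pm$ analytic in $\Omega$. Multiply these two identities and use (4.5). We see that $(c_w^+)^2q^-F_j^++(c_w^-)^2q^+F_j^-$ is meromorphic. Since $F_j^-=\Theta_j/F_j^+$, the remark on quadratic equations gives
$$c_w^+q^-\equiv c_w^-q^+\equiv0 .$$

If just one of $c_w^\pm$ vanished identically, the corresponding $q^\pm$ would vanish as well. Then (4.6) would give $F_0^+\equiv0$ or $F_0^-\equiv0$, which is false.

If both vanished, then $d\Sigma_0\,\ell_0^\pm=0$ on $I_w$. We have $\det(\ell_0^+,\ell_0^-)\not\equiv0$, since otherwise (4.4) would force $\nu_0^-$ to have finite support. So $\Sigma_0$ would have finite support in $I_w$. This is false too: $\delta_{-1}$ and $\delta_0$ generate $\ell^2$ under $J_0$, and the spectrum of $J_0$ in $I_w$ is the image of the infinite spectrum of $J_j$.

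Hence $q^+\equiv0$, and
$$x_w'\cdot F_0^+\circ x_w=(c_w^+)^2F_j^+,\qquad c_w^+\not\equiv0. \tag{4.7}$$

*The zeros.* Let $I_w$ and $I_{w'}$ be adjacent intervals of generation $j$. Their facing endpoints are mapped by $T^j$ to the same endpoint of $I$, and $x_w'$ and $x_{w'}'$ have opposite signs. Take a real $y\notin I$ close to that endpoint, at which $c_w^+$, $c_{w'}^+$ and $F_j^+$ are finite and nonzero. Then $x_w(y)$ and $x_{w'}(y)$ lie in the gap between the two intervals, and by (4.7) $F_0^+$ has opposite signs at these points.

Both $F_0^+$ and $F_0^-$ are analytic on the gap, so $\Theta_0$ has a zero there. Thus $\Theta_0$ has at least $d^j-1$ zeros in $I$, for every $j$. This contradicts the fact that $\Theta_0$ is analytic in $\Omega$ and not identically zero. ∎

**Lemma 6.** *For all $\eta,\varepsilon>0$ there is an $N$ with the following property. If an orbit $(J_j,\kappa_j)_{0\le j\le k}$ has $a_0(J_j)\ge\eta$ for at least $N$ values of $j$, and if $\operatorname{tr}\rho_0=0$, then $\|K_k\|\le\varepsilon\|K_0\|$.*

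*Proof.* Let $\|K_0\|=1$. By Lemma 4 all $\|K_j\|$ and $\|\rho_j\|_1$ are bounded by a fixed constant. Given $\varepsilon'>0$, there are $N_0$ and $\theta>0$, independent of the orbit and of $K_0$, such that
$$a_0(J_j)\ge\eta,\quad\|\rho_j\|_1\ge\varepsilon',\quad j+N_0\le k\quad\Longrightarrow\quad\|\rho_{j+N_0}\|_1\le\|\rho_j\|_1-\theta .$$
Otherwise take counterexamples with $N_0=1/\theta\to\infty$ and renumber them so that $j=0$. By compactness of $\mathcal X$, Montel's theorem and the continuity in Lemma 2, a diagonal subsequence converges to an infinite orbit and a kernel which contradict Lemma 5.

For large $N$ it follows that $\|\rho_j\|_1<\varepsilon'$ whenever $j\ge k-N/2$. Lemma 4 then gives $\|K_k\|\le C\varepsilon'+C(3/4)^{N/2}$, with $C$ independent of $\varepsilon'$. ∎

## 5. Proof of the theorem

Let $J^\flat$ have the constant coefficients $a_p=\xi/2$, $b_p=0$. Then $\mathcal R^kJ^\flat$ has period $d^k$. For $(J,\kappa)\in\mathcal X$ put $J(t)=(1-t)J+tJ^\flat$. We have $(J(t),\kappa)\in\mathcal X$, and all $a_p(J(t))$ are positive for $0<t\le1$. Given $n=\sum_{j<k}r_jd^j$, consider the orbit with these digits which ends at $J_k=J(t)$. It begins at $J_0=S^n\mathcal R^kJ(t)$.

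**Lemma 7.** *Let $(J,\kappa)\in\mathcal X$ with $a_0(J)\ge\eta_0>0$, and let $n$ be as above.*

*(i) The quantity $|\log a_n(\mathcal R^kJ)-\log a_n(\mathcal R^kJ^\flat)|$ is bounded by a constant which depends on $\eta_0$ but not on $J$, $k$ or $n$.*

*(ii) For all $\eta,\varepsilon>0$ there is an $N=N(\eta_0,\eta,\varepsilon)$ with the following property. If for every $t$ the orbit has $a_0(J_j)\ge\eta$ for at least $N$ values of $j$, then the coefficients $a_n,b_n$ of $\mathcal R^kJ$ differ from those of $\mathcal R^kJ^\flat$ by at most $\varepsilon$.*

*Proof.* Fix a real $\zeta>\xi$ outside the closure of $\Omega_{3\tau}$. We use the construction for $T^k$ as in (b). We also use it with $\log(\zeta-x)$ added to the potential, and mark the resulting quantities with a superscript $\zeta$. The new subspaces are $(\zeta-X)^{1/2}\mathcal N_m$.

Consequently $h_{n+p}^\zeta/h_{n+p}$ is the minimum of $\langle(\zeta-J_0)u,u\rangle$ over the $u\in\ell^2$ which equal $1$ at $p$ and vanish beyond $p$. For $p=-1$ and $p=0$ the minimizers are
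$$R_-(\zeta)\delta_{-1}/m_-(\zeta)\qquad\text{and}\qquad\delta_0+a_0R_-(\zeta)\delta_{-1},$$
formed with $J_0$. Together with (2.2) this gives
$$\frac{\hat h_n}{\hat h_{n-1}}=a_0^2,\qquad\frac{\hat h_{n-1}^\zeta}{\hat h_{n-1}}=\frac1{m_-(\zeta)},\qquad\frac{\hat h_n^\zeta}{\hat h_n}=\zeta-b_0-a_0^2m_-(\zeta), \tag{5.1}$$
where the right-hand sides refer to $J_0$. The last two quantities lie between $\zeta-\xi$ and $\zeta+\xi$.

The vectors $e_{n-1},e_n,e_{n-1}^\zeta,e_n^\zeta$ are the images under $(U_w)_{|w|=k}$ of four unit vectors. These are $\delta_{-1}$, $\delta_0$, and the normalized images of the two minimizers under $(\zeta-J_0)^{1/2}$. By (3.1), each has the form $\iota_{J_0}\ell$ with $\ell$ uniformly bounded in $\Omega$.

For each ratio in (5.1) let $K_0$ be the difference of the two corresponding kernels $\ell(y)\ell(y')^{\mathsf T}$. Then $\operatorname{tr}\rho_0=0$. By (4.1) and Lemma 3, the logarithmic derivative of the ratio for $0<t<1$ is
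$$\frac1{2\pi i}\oint_{\partial\Omega'}\operatorname{tr}\big(K_k(z,z)\,\Xi(z)\big)\,dz .$$
Since $\|\dot J\|\le2\xi$ and $a_0(J(t))\ge\min(\eta_0,\xi/2)$, the matrix $\Xi$ is bounded in terms of $\eta_0$ alone. Integrate over $t$. Lemma 4 gives (i). Lemma 6 gives (ii), because the three quantities in (5.1) determine $a_0$ and $b_0$ in a uniformly continuous way. ∎

*Proof of the theorem.* First let $f=1$, and let $a_n,b_n$ be the coefficients of $\hat J$. We show that for every $\kappa\in\mathbb Z_d$ the limit
$$(\alpha(\kappa),\beta(\kappa))=\lim_{n\to\kappa,\ n\in\mathbb Z\setminus\{\kappa\}}(a_n,b_n) \tag{5.2}$$
exists. This suffices. Functions defined by such limits are continuous. Moreover, every sequence of distinct integers has a subsequence converging in $\mathbb Z_d$, and along it $a_n-\alpha(n)$ and $b_n-\beta(n)$ tend to zero.

Suppose that $\kappa$ is not an integer, so that infinitely many of its digits $r_j$ are nonzero. Given $\varepsilon$, take $N=N(c,c,\varepsilon)$ from Lemma 7. Choose $k$ such that $r_k\ne0$ and at least $N$ of the earlier digits are nonzero, and put $n_0=\sum_{j<k}r_jd^j$. An integer $n\equiv\kappa\pmod{d^{k+1}}$ has the form $n_0+d^ks$ with $d\nmid s$, and
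$$S^n\hat J=S^{n_0}\mathcal R^kS^s\hat J .$$
By the definition of $\mathcal X$, we have $a_0(S^s\hat J)\ge c$, and $a_0(J_j)\ge c$ whenever $r_j\ne0$. So $a_n$ and $b_n$ are within $\varepsilon$ of the coefficients with index $n_0$ of $\mathcal R^kJ^\flat$. These do not depend on $n$, and (5.2) follows.

Now let $\kappa=p$ be an integer. The integers tending to $p$ have the form $n=p+d^ks$ with $d\nmid s$ and $k\to\infty$, and $S^n\hat J=S^p\mathcal R^kS^s\hat J$. So it is enough to show that $\mathcal R^kJ$ converges entrywise to a single limit, uniformly over $(J,\kappa')\in\mathcal X$ with $a_0(J)\ge c$. There are two cases.

*Case 1: $a_0(\mathcal R^iJ^\flat)\to0$.* By Lemma 7(i), $a_0(\mathcal R^kJ)\to0$ uniformly. Consider all limit points of sequences $\mathcal R^{k}J^{(k)}$, with $J^{(k)}$ in the class above. Each of them has $a_0=0$, and for every $m$ it is the image under $\mathcal R^m$ of another one. By (c) and (2.1), its two spectral measures are $\mu_\varphi$ and $\mu_{\varphi^*}$. So the only limit point is $\hat J$.

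*Case 2: $a_0(\mathcal R^iJ^\flat)\ge\eta_1>0$ for all $i$ in an infinite set $\mathcal I$.* Let $(J,\kappa')\in\mathcal X$ with $a_0(J)\ge\eta_0>0$. Lemma 7(i), applied to $J(t)$, gives $a_0(\mathcal R^iJ(t))\ge\eta$ for all $i\in\mathcal I$ and all $t$, where $\eta>0$ depends only on $\eta_0$ and $\eta_1$.

The digits of a fixed integer vanish from some position $j_0$ on, so its orbit has $J_j=\mathcal R^{k-j}J(t)$ for $j_0\le j\le k$. The number of $j$ with $a_0(J_j)\ge\eta$ thus tends to infinity with $k$. By Lemma 7(ii),
$$\mathcal R^kJ-\mathcal R^kJ^\flat\to0\quad\text{entrywise, uniformly in }J. \tag{5.3}$$
Taking $J=\mathcal RJ^\flat$ in (5.3), we see that any limit point $J_*$ of $(\mathcal R^iJ^\flat)_{i\in\mathcal I}$ is fixed by $\mathcal R$. It satisfies $(J_*,0)\in\mathcal X$ and $a_0(J_*)\ge\eta_1$. Taking $J=J_*$ then gives $\mathcal R^kJ^\flat\to J_*$. Together with (5.3), this completes the proof for $f=1$.

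If $f=e^q$ with $q$ a real polynomial, then $f\,d\mu_\varphi$ is a multiple of the measure for the potential $\varphi+q-q\circ T$, so the theorem holds. For general $f$, approximate $\log f$ uniformly on $E$ by polynomials. Let $H_n(\mu)$ be the squared norm of the monic orthogonal polynomial of degree $n$, and put $\omega_n=H_n((\zeta-x)\mu)/H_n(\mu)$, which lies in $[\zeta-\xi,\zeta+\xi]$. As in (5.1),
$$a_n^2=H_n/H_{n-1},\qquad b_n=\zeta-\omega_n-a_n^2/\omega_{n-1}.$$
Since $H_n$ is monotone and homogeneous in the measure, the recurrence coefficients of the approximating measures converge uniformly in $n$. The conclusion of the theorem is preserved under uniform limits. ∎

## 6. Examples

### 6.1 Iterated function systems with probabilities

Let $p_1,\dots,p_d$ be positive numbers with sum $1$, and let $\varphi=\log p_w$ on $I_w$. Then $P(\varphi)=0$ and $\mu_\varphi$ is the measure (1.2). Its recurrence coefficients are therefore asymptotically limit periodic for every choice of the probabilities. This applies, for instance, to the maps $\pm\sqrt{y+\lambda}$ for every $\lambda>2$. Positive probabilities which depend analytically on the point are covered in the same way.

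### 6.2 Hausdorff measure

By (2.1), (2.2) and (2.5), applied to $T^k$, we have
$$a_0(\mathcal R^kJ)^2\le C\,e^{k(P(\varphi)+P(\varphi^*))}\,a_0(J)^2. \tag{6.1}$$
If the exponent is negative, we are in Case 1 of the proof. The limit (5.2) at an integer $p$ is then the coefficient of $\hat J$ with index $p$. So for $f=1$ we have $a_n=\alpha(n)$ and $b_n=\beta(n)$ exactly.

Let $\delta\le1$ be the Hausdorff dimension of $E$ and take $\varphi=-\delta\log|T'|$. By [13], $P(\varphi)=0$ and $\mu_\varphi$ is the normalized $\delta$-dimensional Hausdorff measure on $E$. The function $t\mapsto P(-t\log|T'|)$ is strictly decreasing. Also $\delta<1$, as the intervals of each generation lose a fixed proportion of their total length. Hence $P(\varphi^*)=P(-(2-\delta)\log|T'|)<0$, and *the Jacobi matrix of the Hausdorff measure on $E$ is limit periodic*. By (6.1), its coefficients $a_{d^k}$ tend to zero exponentially.

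### 6.3 Very unequal probabilities

The last example, like the balanced measure, is close to a direct sum of finite blocks. This is not so in general. Suppose $P(\varphi)+P(\varphi^*)>0$. Equality holds in (2.5) when $a_0=0$. So for some $m$ the ratio $h_0/h_{-1}$, formed with $T^m$, exceeds $2$ for all $J$ with $a_0(J)=0$. By compactness it exceeds $1$ whenever $a_0(J)\le\eta$, for some $\eta>0$. Then (2.2) and (2.4) give
$$a_0(\mathcal R^mJ)\ge\min\big(a_0(J),\,c^m\eta\big),$$
and it follows that $\inf_{n\ge1}a_n>0$ for $\mu_\varphi$.

For the measure (1.2), let $y_w$ be the fixed point of $x_w$. Then $P(\varphi^*)\ge\varphi^*(y_w)$, so this situation occurs as soon as $p_w<T'(y_w)^{-2}$ for some $w$. The recurrence coefficients are then asymptotically limit periodic, although all the $a_n$ stay bounded away from zero.
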